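# Normally hyperbolic invariant manifolds persist without bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that complete, immersed, normally hyperbolic invariant manifolds of flows persist under $C^1$-small perturbations in an arbitrary complete Riemannian manifold. It suffices that the unperturbed vector field and its first two covariant derivatives are bounded. The curvature may be unbounded and the injectivity radius may be zero. We allow both stable and unstable directions, and relative normal hyperbolicity. The persistent manifold is again normally hyperbolic, is as smooth as the field and the spectral gap permit, and depends continuously on the field in $C^k$. Continuous dependence in $C^{k,\alpha}$ is shown to fail for $\alpha>0$.

## 1. Introduction

### Previous results

Persistence of compact normally hyperbolic invariant manifolds is due to Fenichel [F] and Hirsch, Pugh and Shub [HPS]. Noncompact manifolds were treated by Sakamoto [S] in Euclidean space, and by Bates, Lu and Zeng [BLZ1, BLZ2] and Chen [C] in Banach spaces. The papers [BLZ2, C] allow immersed, approximately invariant manifolds with both stable and unstable directions.

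For general noncompact Riemannian phase spaces, the best result I know is Eldering's [E1, Theorem 3.1], proved in [E2]. It assumes that the ambient manifold has *bounded geometry*: positive injectivity radius, and bounded curvature with bounded covariant derivatives. The field $v$ and the complete invariant manifold are uniformly $C^{k,\alpha}$ with $k\ge2$. The manifold is absolutely $(k+\alpha)$-normally hyperbolic and has no unstable bundle. Then it persists uniquely under $C^1$-small, uniformly $C^{k,\alpha}$ perturbations of $v$. It stays uniformly $C^{k,\alpha}$ and depends continuously on the field in $C^{k-1}$.

Bounded geometry is described in [E1] as a crucial assumption. Recent related work also assumes bounded geometry [B], or works over a compact or precompact base [M, SC].

We remove this assumption, and that is the main new result. We also obtain, in this generality, the extensions proposed in Remarks 2 and 3 of [E1]: an unstable bundle, normal hyperbolicity of the new manifold, and relative rates. Remark 4 of [E1] expects continuous dependence in $C^{k,\alpha}$. We prove this for $\alpha=0$ and disprove it for $\alpha>0$.

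### Definitions

Throughout, $Q$ is a connected, complete, smooth Riemannian manifold of finite dimension, with Levi-Civita connection $\nabla$ and curvature $R$. Paths are piecewise $C^1$. A path $\gamma$ has length $\ell(\gamma)$ and parallel transport $P_\gamma$.

A tensor field $S$ has *modulus* $\omega$, a nondecreasing function, if
$$|P_\gamma S(x)-S(y)|\le\omega(\ell(\gamma))$$
for every path $\gamma$ from $x$ to $y$. This defines uniform continuity and Hölder continuity. A bound on $\nabla S$ gives a linear modulus. Put $\|v\|_k=\max_{i\le k}\sup|\nabla^iv|$.

Call a $C^1$ vector field $v$ **tame** if $\|v\|_1<\infty$, $\nabla v$ is uniformly continuous, and the tensor $R(v,\cdot)$ is bounded. For a $C^2$ field,
$$\langle R(v,a)b,b'\rangle=\langle R(b,b')v,a\rangle=\langle\nabla^2_{b,b'}v-\nabla^2_{b',b}v,\,a\rangle. \tag{1}$$
Hence **every $C^2$ field with $\|v\|_2<\infty$ is tame, on every $Q$.**

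For $k\ge2$ and $\alpha\in[0,1]$, let $\mathcal V^{k,\alpha}$ consist of the $C^k$ fields with $\|v\|_k<\infty$ and $\nabla^kv$ $\alpha$-Hölder. For $\alpha=0$, "Hölder" means uniformly continuous.

Let $M$ be a connected manifold without boundary. Immersions $\iota:M\to Q$ are $C^1$ and need not be injective or proper. We call $\iota$ *complete* if the induced length metric is complete. We call it *invariant* if $v(\iota(m))\in E^c_m:=D\iota(T_mM)$ for all $m$.

If $\iota$ is complete and invariant and $v$ is bounded and $C^1$, the flow $\Phi^t$ of $v$ lifts to a $C^1$ flow on $M$. Indeed, Peano's theorem and completeness give global integral curves on $M$. They project to the unique integral curves in $Q$, and $\iota$ is locally an embedding.

Write $\mathfrak m(A)=\inf_{|\xi|=1}|A\xi|$. For $r\ge1$, such an $\iota$ is **$r$-normally hyperbolic**, with constants $K,\lambda>0$, if there is a continuous invariant splitting $\iota^*TQ=E^s\oplus E^c\oplus E^u$, with projections bounded by $K$, such that for all $m$ and $t\ge0$
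$$\begin{aligned}\|D\Phi^t|E^s_m\|&\le Ke^{-\lambda t}\min\{1,\mathfrak m(D\Phi^t|E^c_m)\}^r,\\ \mathfrak m(D\Phi^t|E^u_m)&\ge K^{-1}e^{\lambda t}\max\{1,\|D\Phi^t|E^c_m\|\}^r.\end{aligned}\tag{2}$$
Conditions and terms involving a zero bundle are omitted. This is the relative notion of [HPS]. It is implied by the absolute notion of [E1].

Uniform tubular neighbourhoods need not exist, so we measure closeness by homotopies. An immersion $j$ is **$\varepsilon$-close** to $\iota$ if there is a $C^1$ map $H:M\times[0,1]\to Q$ with $H_0=\iota$, $H_1=j$ and
$$|\partial_\sigma H|\le\varepsilon,\qquad |DH_\sigma\xi-P\,D\iota\,\xi|\le\varepsilon|D\iota\,\xi|\quad(\xi\in T_mM).$$
Here $P$ is transport along the *track* $H(m,\cdot)|_{[0,\sigma]}$.

### Results

**Theorem 1.** *Let $v$ be tame, and let $\iota:M\to Q$ be a complete, invariant, $r$-normally hyperbolic immersion, with $r\ge1$.*

**(a)** *For every $\varepsilon>0$ there are $\delta,C>0$ such that every $C^1$ field $\tilde v$ with $\|\tilde v-v\|_1\le\delta$ has a complete invariant immersion $\tilde\iota:M\to Q$ that is $\varepsilon$-close to $\iota$. The tracks have length at most $C\|\tilde v-v\|_0$. The immersion $\tilde\iota$ is $r$-normally hyperbolic, with the same ranks and with constants independent of $\tilde v$.*

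*There is also $\varepsilon_0>0$ such that the following hold whenever $\|\tilde v-v\|_1\le\varepsilon_0$ and $\tilde\iota$ is $\tilde v$-invariant and $\varepsilon_0$-close to $\iota$.*

**(b)** *Let $j$ be $\varepsilon_0$-close to $\iota$. Every $\tilde v$-orbit of the form $j(m(t))$, with $m:\mathbb R\to M$ continuous, lies in $\tilde\iota(M)$. If $j$ is $\tilde v$-invariant, then $j=\tilde\iota\circ\psi$ for a $C^1$ diffeomorphism $\psi$ of $M$.*

**(c)** *Suppose in addition that $R$ is bounded. Let $x(t)$, $t\in\mathbb R$, be a $\tilde v$-orbit. If there are a continuous curve $m(t)$ and a continuous family of paths of length at most $\varepsilon_0$ from $\iota(m(t))$ to $x(t)$, then the orbit lies in $\tilde\iota(M)$.*

Part (c) is the only statement that assumes bounded curvature. No statement assumes a bound on the injectivity radius.

Let $\Pi(m)$ be the orthogonal projection onto $E^c_m$. For a tensor field $S$ along $\iota$, put $\mathcal DS(\xi)=\nabla_{\Pi\xi}S$. Thus $\mathcal D\Pi$ encodes the second fundamental form. We say that the immersed manifold is **uniformly $C^{k,\alpha}$** if $\mathcal D^i\Pi$ is continuous and bounded for $i\le k-1$, and $\mathcal D^{k-1}\Pi$ is $\alpha$-Hölder along paths in $M$. This does not depend on the parametrization, and it implies that the local sheets are $C^k$ submanifolds.

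**Theorem 2.** *Let $k\ge2$, $\alpha\in[0,1]$ and $r=k+\alpha$.*

**(a)** *Every complete, invariant, $r$-normally hyperbolic immersed manifold of a field in $\mathcal V^{k,\alpha}$ is uniformly $C^{k,\alpha}$. In particular, this holds for $\tilde\iota$ in Theorem 1(a) if $\tilde v\in\mathcal V^{k,\alpha}$.*

**(b)** *In Theorem 1(a), let $v,\tilde v\in\mathcal V^{k,0}$, and let $P$ be transport along the tracks. Then*
$$\max_{i\le k-1}\ \sup_M|P\,\mathcal D^i\Pi-\tilde{\mathcal D}^i\tilde\Pi|\to0\quad\text{as}\quad\|\tilde v-v\|_k\to0 .$$

**(c)** *If $\alpha>0$, convergence of the fields in $C^{k,\alpha}$ does not imply convergence of the manifolds in $C^{k,\alpha}$, even for $Q=\mathbb R^2$.*

In bounded geometry, the Christoffel symbols and their derivatives are uniformly bounded in normal charts. Our regularity classes are then those of [E1], and Theorem 2(b) is $C^k$ convergence of local graphs. Theorem 1(c) gives uniqueness in a tubular neighbourhood, which for an immersion is pulled back to the normal bundle. So these theorems contain [E1, Theorem 3.1].

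**Method.** Section 2 constructs Lipschitz cone fields on a uniform neighbourhood of $\iota(M)$. Section 3 deforms $\iota$ by solving boundary value problems for longer and longer orbit segments. At each stage only a compact part of $M$ moves, in steps as short as the local geometry requires. Curvature is of second order in the step length, so it disappears from the accumulated estimates.

The linear graph transform and the fibre contraction argument are classical [F, HPS]. The formulation of Proposition 6 in terms of approximately invariant manifolds follows [BLZ2].

## 2. Cone fields near the invariant manifold

We write $\tilde\Phi^t$ for the flow of $\tilde v$.

**Lemma 1.** *Let $v$ be tame and $T>0$. Suppose $\|\tilde v-v\|_1\le\eta\le1$, and let $\gamma$ be a path from $x$ to $y$ with $\ell(\gamma)\le\eta$. For $|t|\le T$ there are paths $\gamma_t$ from $\Phi^tx$ to $\tilde\Phi^ty$, of length at most $C\eta$, such that*
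$$|D\tilde\Phi^t_y-D\Phi^t_x|\le C(\eta+\omega(C\eta))$$
*after identification by $P_\gamma$ and $P_{\gamma_t}$. Here $\omega$ is a modulus of $\nabla v$ and $C=C(v,T)$. If $\tilde v=v$, then $\gamma_t=\Phi^t\circ\gamma$.*

*If $v,\tilde v\in\mathcal V^{k,0}$ and $\|\tilde v-v\|_k\le\eta$, then the tensors $\nabla^iD\tilde\Phi^t$, $i\le k-1$, are bounded by $C$. They satisfy the same comparison, with $\omega$ a modulus of $\nabla^kv$.*

*Proof.* Take $t\ge0$. The path $b(t)=\Phi^{-t}\tilde\Phi^ty$ has speed at most $C\eta$. Let $\gamma_t$ be the image under $\Phi^t$ of the concatenation of $\gamma$ and $b|_{[0,t]}$.

The paths $\gamma_{t'}$, $0\le t'\le t$, sweep out a surface bounded by $\gamma$, $\gamma_t$ and the two orbit segments. This surface is ruled by $v$-orbits. By the usual estimate of holonomy by curvature, the holonomy around its boundary differs from the identity by at most
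$$\iint|R(v,\dot\gamma_{t'})|\le C\eta.$$
We may therefore work in frames that correspond under $P_\gamma$ at time $0$ and are parallel along the two orbits. In these frames, the coefficients of the variational equation $\nabla_tD\Phi^t=(\nabla v)D\Phi^t$ and of its analogue for $\tilde v$ differ by at most $C(\eta+\omega(C\eta))$. Gronwall's inequality gives the first claim.

Now differentiate the variational equation in $x$. Commuting $\nabla_t$ with a derivative in direction $\xi$ produces only the operator $R(v,D\Phi^t\xi)$ on $T_{\Phi^tx}Q$. By (1), this is an expression in $\nabla^2v$. Hence the tensors $X_i=\nabla^iD\Phi^t$ satisfy
$$\nabla_tX_i=(\nabla v)X_i+B_i,$$
where $B_i$ is a universal polynomial in $X_0,\dots,X_{i-1}$ and $\nabla^2v,\dots,\nabla^{i+1}v$. Apply Gronwall's inequality inductively. ∎

**Lemma 2.** *Fix a tame $v$ and constants $K,\lambda$. Let $\iota$ and $\tilde\iota$ be $1$-normally hyperbolic for $v$ and $\tilde v$, with these constants and with equal ranks. Suppose $\|\tilde v-v\|_1\le\eta$, and let $\gamma$ be any path in $Q$ from $\iota(m)$ to $\tilde\iota(m')$ with $\ell(\gamma)\le\eta$. Then $P_\gamma$ carries the splitting at $m$ to within $o(1)$ of the splitting at $m'$, uniformly as $\eta\to0$.*

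*Proof.* Identify the two tangent spaces by $P_\gamma$. Let $(F,G)$ be $(E^s,E^c\oplus E^u)$ or $(E^s\oplus E^c,E^u)$ at $m$, and let $(F',G')$ be the corresponding pair at $m'$. Put $A=D\Phi^T$ and $A'=D\tilde\Phi^T$. By (2),
$$\|A|F\|\le Ce^{-\lambda T}\mathfrak m(A|G),$$
and likewise for $A'$, with $C=C(K)$.

For fixed $T$ and small $\eta$, Lemma 1 gives $\frac12|A\xi|\le|A'\xi|\le2|A\xi|$. These facts are symmetric in $A$ and $A'$, so assume $\|A|F\|\le\|A'|F'\|$. Let $\xi\in F$ be a unit vector, with component $\xi'$ in $G'$ along $F'$. Then
$$\mathfrak m(A'|G')|\xi'|\le C|A'\xi|\le2C\|A'|F'\|\le C'e^{-\lambda T}\mathfrak m(A'|G').$$
Since $\dim F=\dim F'$, these spaces are $O(e^{-\lambda T})$-close, and $T$ is arbitrary.

Time reversal treats $E^u$ and $E^c\oplus E^u$. Finally, $E^c$ is the uniformly transverse intersection of $E^s\oplus E^c$ and $E^c\oplus E^u$. ∎

For the rest of this section, $v$ and $\iota$ are as in Theorem 1. Let $p=(p_s,p_c,p_u)$ be the projections of the invariant splitting.

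**Lemma 3.** *For every $\varepsilon_1>0$ there is $\rho_1>0$ and a smooth splitting $N^s\oplus N^c\oplus N^u$ of $TQ$ over the $\rho_1$-neighbourhood of $\iota(M)$ with the following properties. Its projections $\pi=(\pi_s,\pi_c,\pi_u)$ have bounded covariant derivative, and*
$$|\pi(x)-P_\gamma p(m)|\le\varepsilon_1$$
*for every path $\gamma$ from $\iota(m)$ to $x$ with $\ell(\gamma)<\rho_1$.*

*Proof.* We combine McShane's formula for Lipschitz extension with the formula for the Steiner point of a convex body. Regard $p$ as taking values in the Euclidean bundle $\mathcal E=\operatorname{End}(TQ)^3$, with $|p|\le K_1$. Let $\varepsilon_2\le K_1$ be small. Choose $\eta$ so that Lemma 2, with $\tilde v=v$ and $\tilde\iota=\iota$, gives error at most $\varepsilon_2$ for paths of length at most $2\eta$.

For a unit vector $e\in\mathcal E_x$, define
$$f(x,e)=\sup\{\langle P_\gamma p(m),e\rangle-2K_1\ell(\gamma)/\eta\},$$
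where the supremum is over all $m$ and all paths $\gamma$ from $\iota(m)$ to $x$. Concatenation shows that
$$|f(y,P_be)-f(x,e)|\le2K_1\ell(b)/\eta$$
for every path $b$ from $x$ to $y$.

Let $\gamma_0$ run from $\iota(m_0)$ to $x$, with length less than $\rho_1:=\varepsilon_2\eta/(2K_1)$. Then
$$|f(x,e)-\langle P_{\gamma_0}p(m_0),e\rangle|\le\varepsilon_2.$$
For the lower bound take $\gamma=\gamma_0$. For the upper bound, paths longer than $\eta$ contribute at most $-K_1$, and Lemma 2 applies to any shorter path followed by $\gamma_0^{-1}$.

Let $S(x)$ be $\operatorname{rank}\mathcal E$ times the average of $f(x,e)e$ over the unit sphere of $\mathcal E_x$. Then $S$ has a linear modulus, and $|S(x)-P_{\gamma_0}p(m_0)|\le\varepsilon_2\operatorname{rank}\mathcal E$.

Mollify $S$ in a locally finite family of charts and patch with a partition of unity. If the mollification in each chart is fine enough, the result is smooth, is $\varepsilon_2$-close to $S$, and has bounded covariant derivative. Finally, apply the nearest-point retraction onto the manifold of triples of complementary projections of the given ranks. This retraction is orthogonally equivariant, and it is smooth near the compact set of such triples of norm at most $K_1$. ∎

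We write $N^{cs}=N^c\oplus N^s$, and so on. A *$c$-plane*, *$cs$-plane* or *$cu$-plane* is the graph of a linear map $N^c\to N^{su}$, $N^{cs}\to N^u$ or $N^{cu}\to N^s$, respectively. Its *slope* is the norm of that map, using maximum norms on direct sums. The slope of an immersion is the supremum of the slopes of its tangent planes, which must be $c$-planes.

Suppose a $cs$-plane $W^+$ and a $cu$-plane $W^-$ have slopes at most $\theta\le1/8$. Then $E=W^+\cap W^-$ is a $c$-plane of slope at most $\theta$, and
$$\operatorname{dist}(\xi,E)\le C\big(\operatorname{dist}(\xi,W^+)+\operatorname{dist}(\xi,W^-)\big), \tag{3}$$
where $C$ depends only on $|\pi|$.

**Definition.** A **cone system** consists of a $C^1$ field $w$ on $Q$ with flow $\Psi^t$, an open set $U$ with a smooth splitting $N$, and constants $L\ge1$, $\chi>0$ and $0<\kappa\le\theta\le1/8$. We require $\|w\|_1,|\pi|,|\nabla\pi|\le L$ and the following two conditions.

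* **(C1)** If $\Psi^{[0,t]}x\subset U$ and $W$ is a $cu$-plane at $x$ of slope at most $\kappa$, then $D\Psi^tW$ has slope at most $\theta$, and
$$\operatorname{dist}(D\Psi^t\xi,D\Psi^tW)\le Le^{-\chi t}\operatorname{dist}(\xi,W).$$
The same holds for $cs$-planes in backward time.
* **(C2)** If the whole orbit of $x$ lies in $U$, there is at most one $c$-plane $E$ at $x$ such that $D\Psi^tE$ has slope at most $1$ for all $t\in\mathbb R$.

**Lemma 4.** *Given $\theta\in(0,1/8]$, there are $\rho_0,\delta_1,L,\chi,\kappa$ and a splitting $N$ on the $2\rho_0$-neighbourhood $U$ of $\iota(M)$ such that, whenever $\|\tilde v-v\|_1\le\delta_1$:*

1. *$(\tilde v,U,N)$ is a cone system with these constants, and each projection has norm at most $K+1$.*
2. *Transports of $E^c_m$ along paths of length less than $2\rho_0$ have slope at most $\kappa/8$.*
3. *Every complete $\tilde v$-invariant immersion into $U$ of slope at most $1$ is $r$-normally hyperbolic, with the ranks of $N$ and with uniform constants.*

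*Proof.* Fix $T$ with $Ke^{-\lambda T}\le1/16$. Take $N$ from Lemma 3, with $\varepsilon_1$ to be chosen, and then take $\rho_0$ and $\delta_1$ sufficiently small.

By Lemma 1, for $x\in U$ and $|t|\le T$ the off-diagonal blocks of $D\tilde\Phi^t_x$ are $O(\varepsilon_1)$. The implied constant depends on $v,K,T$, but not on $\nabla\pi$. The diagonal blocks of $A=D\tilde\Phi^T_x$ satisfy
$$\|A_{ss}\|\le\tfrac18\min\{1,\mathfrak m(A_{cc})\}^r,\qquad\mathfrak m(A_{uu})\ge8\max\{1,\|A_{cc}\|\}^r. \tag{4}$$
The same holds in backward time with $s$ and $u$ exchanged.

On $cu$-planes, $A$ acts by
$$S\mapsto S'=(A_{s,cu}+A_{ss}S)(A_{cu,cu}+A_{cu,s}S)^{-1}.$$
For small $\varepsilon_1$, this is a $\frac14$-contraction of $\{\|S\|\le1\}$ that moves $0$ by $O(\varepsilon_1)$. Identify the quotients by the planes with $N^s$. The induced map on quotients is $A_{ss}-S'A_{cu,s}$, of norm at most $\frac14$.

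For times in $[0,T]$, a small slope $\kappa$ becomes at most $C_T(\kappa+\varepsilon_1)$. Choose $\kappa\le\theta$ small with $2C_T\kappa\le\theta$, and then $\varepsilon_1\ll\kappa$. Iteration gives (C1) for suitable $L$ and $\chi$. Assertion 2 follows from Lemma 3.

Along a full orbit in $U$, the contraction gives a unique family $\tilde E^{cu}$ of slope at most $1$ that is invariant under the time-$T$ map. The analogous contractions give $\tilde E^{cs}$, and graphs $\tilde E^s$, $\tilde E^u$ over $N^s$, $N^u$. These families have slope $O(\varepsilon_1)$. They are continuous, being uniform limits, and they are flow-invariant by uniqueness.

If all images of a $c$-plane $E$ have slope at most $1$, then
$$E\subset D\tilde\Phi^{nT}\big(D\tilde\Phi^{-nT}E\oplus N^u\big)\longrightarrow\tilde E^{cu}.$$
Similarly $E\subset\tilde E^{cs}$. So $E=\tilde E^{cu}\cap\tilde E^{cs}$, which proves (C2).

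On the splitting $\tilde E^s\oplus E\oplus\tilde E^u$, the inequalities (4) hold with $4$ in place of $8$. Multiplying them along the orbit proves assertion 3. ∎

## 3. Correcting an approximately invariant immersion

Fix a cone system. The next lemma describes one short step.

**Lemma 5.** *Let $j$ be an immersion into $U$ of slope at most $1/2$. Let $\mathcal N$ be $N^s$, $N^u$ or $N^{su}$, with projection $\pi_{\mathcal N}$. On the total space of $j^*\mathcal N$, put $e(m,h)=\exp_{j(m)}h$, and represent tangent vectors by $(\xi,\nu)=(\dot m,\pi_{\mathcal N}\nabla h)$. Suppose that $|h|\le1$, and that $|h|\,|R|\le1$ along the geodesic $\exp(\sigma h)$, $0\le\sigma\le1$. With $P$ the transport along this geodesic,*
$$|P^{-1}De(\xi,\nu)-(Dj\,\xi+\nu)|\le C|h|\,|Dj\,\xi+\nu|,$$
*where $C$ depends only on $L$.*

*Proof.* We have $De(\xi,\nu)=Y(1)$, where $Y$ is the Jacobi field with
$$Y(0)=Dj\,\xi,\qquad Y'(0)=\nabla h=\nu+(\nabla_{Dj\xi}\pi_{\mathcal N})h.$$
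The Jacobi equation gives $|Y''|\le|R||h|^2|Y|\le|h||Y|$. Therefore
$$|P^{-1}Y(1)-Y(0)-Y'(0)|\le C|h|(|Y(0)|+|Y'(0)|).$$
The slope bound gives $|Dj\,\xi|+|\nu|\le C|Dj\,\xi+\nu|$, and the claim follows. ∎

**Proposition 6.** *Given a cone system and $\rho_0>0$, there are $\delta_0,C>0$, depending only on $\rho_0$, $\dim Q$ and the constants of the system, with the following property.*

*Let $j:M\to U$ be a complete immersion of slope at most $\kappa/4$, whose image has its $\rho_0$-neighbourhood in $U$. Suppose that $\operatorname{dist}(w,\operatorname{im}Dj)\le\delta\le\delta_0$ everywhere on $M$. Then there is a $C^1$ homotopy $H$ from $j$ to a $w$-invariant immersion, through complete immersions into $U$ of slope at most $3\theta$, such that*
$$|\partial_\sigma H|\le C\delta,\qquad|\pi_cDH_\sigma\xi-P\pi_cDj\,\xi|\le C\delta|Dj\,\xi|.$$
*If $m:\mathbb R\to M$ is continuous and $j\circ m$ is a $w$-orbit, then the track of each point $m(t)$ is constant.*

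*Proof.* Assume $\delta>0$, and give $M$ the metric induced by $j$. By smoothing a small multiple of the distance from a point, choose a proper $C^1$ function $\beta:M\to[0,\infty)$ with $|d\beta|\le\varepsilon_*$. With $a_+=\max\{a,0\}$, define
$$F(a)=\frac{\log(1+a_+^2)}{4L},\qquad\tau(t,m)=F(t-\beta(m)),\qquad\Delta=\delta\exp\Big(C_*\frac{1-e^{-\chi\tau}}{\chi}\Big).$$
Since $0\le F'\le e^{-2LF}$, we have, for $\xi\in TM$,
$$0\le\partial_t\tau\le e^{-2L\tau},\qquad|d\tau(\xi)|\le\varepsilon_*e^{-2L\tau}|\xi|,\qquad d\Delta=C_*e^{-\chi\tau}\Delta\,d\tau. \tag{5}$$
Also $\delta\le\Delta\le\Delta_\infty:=\delta e^{C_*/\chi}$.

We choose $\varepsilon_*$ small, then $C_*\ge1$ large, and then $\delta_0$ so that $\Delta_\infty$ is small. In Steps 1–6, the constants $C$ are independent of these three choices, of $t$, and of the curvature.

We construct maps $j_t(m)=J(t,m)$ for $t\ge0$, with $j_0=j$. Their *ends* are
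$$j_t^\pm(m)=J^\pm(t,m)=\Psi^{\pm\tau(t,m)}j_t(m).$$
Put $V_t^+=\operatorname{im}Dj_t^+\oplus N^s$ and $V_t^-=\operatorname{im}Dj_t^-\oplus N^u$. For a $cs$-plane or $cu$-plane $W$, let
$$q(W)=\max\{\operatorname{dist}(w,W),\ \operatorname{slope}W-\kappa/4\}.$$
Among planes of slope at most $1$, transporting $W$ a small distance $a$, or tilting it by a small angle $a$, changes $q$ by at most $Ca$.

We maintain the following properties, which hold at $t=0$.

* **(I1)** $j_t=j$ on $\{\beta\ge t\}$, and $\operatorname{dist}(j_t(m),j(m))\le1$. The orbit segments $\Psi^{[-\tau,\tau]}j_t(m)$ lie within $\rho_0/2$ of $j(M)$.
* **(I2)** $j_t$ and $j_t^\pm$ are immersions of slope at most $2\theta$, and $|\pi_cDj_t\xi|/|\pi_cDj\,\xi|\in[\frac12,2]$ for $\xi\ne0$.
* **(I3)** $q(V_t^\pm(m))\le\Delta(t,m)$.

**Step 1: the equation for one step.** Suppose $j_t$ has been constructed up to $t_0\in[l,l+1)$, where $l$ is an integer. We work with $t\le l+1$. Let $\mathcal K$ be the closed neighbourhood of radius $LF(l+1)+2$ of $j(\{\beta\le l+2\})$. It is compact. Choose $\rho\le\min\{1,\rho_0/4\}$ so that $\rho\sup_{\mathcal K}|R|\le1$ and the error $C\rho$ in Lemma 5 is small. This $\rho$ depends on $l$, but not on $j_{t_0}$.

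Let $e,e^+,e^-$ be the maps of Lemma 5 on $j_{t_0}^*N^{su}$, $(j_{t_0}^+)^*N^s$ and $(j_{t_0}^-)^*N^u$. For each $(t,m)$ we solve the two equations
$$e^\pm(m^\pm,h^\pm)=\Psi^{\pm\tau(t,m)}e(m,h) \tag{6}$$
for $h$, $(m^+,h^+)$ and $(m^-,h^-)$. We then set $j_t(m)=e(m,h)$.

This is a $C^1$ system of $2\dim Q$ equations in as many unknowns. We follow the branch that starts at $t_0$ with $h=0$, $h^\pm=0$ and $m^\pm=m$. It stays at this value while $t\le\beta(m)$. Let $W^\pm$ be the image of $De^\pm$ at $(m^\pm,h^\pm)$.

Suppose a $C^1$ solution exists on $[t_0,t_1]\times M$ and satisfies these provisional bounds, which we call **(B)**:

* $|h|,|h^\pm|\le\rho$ and $|\beta(m^\pm)-\beta(m)|\le1$;
* the orbit segments lie within $3\rho_0/4$ of $j(M)$;
* the ratio in (I2) lies in $[\frac14,4]$;
* $q(W^\pm)\le2\Delta$.

All nonconstant geodesics used in (6) then lie in $\mathcal K$, so Lemma 5 applies. Steps 2–5 improve these bounds.

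**Step 2: the basic estimates.** For $|z|\le\tau$, put
$$x_z=\Psi^zj_t(m),\qquad W_z^\pm=D\Psi^{z\mp\tau}W^\pm,\qquad E_z=W_z^+\cap W_z^-.$$
By (B), the planes $W^\pm$ have slope at most $\kappa$. So (C1) applies, and $E_z$ has slope at most $\theta$. Since $w$ is invariant under its own flow,
$$\operatorname{dist}(w,W_z^\pm)\le C\Delta e^{-\chi(\tau\mp z)},\qquad\operatorname{dist}(w,E_z)\le C\Delta e^{-\chi(\tau-|z|)}. \tag{7}$$

Let $\zeta$ be any tangent vector to $[t_0,t_1]\times M$. Differentiating (6) gives
$$DJ\zeta\pm d\tau(\zeta)w\in W_0^\pm.$$
In particular, $DJ^+\zeta\in W^+_\tau$ and $DJ^+\zeta-2d\tau(\zeta)w\in W^-_\tau$, and similarly at the other end. With (3) and (7), we obtain
$$\operatorname{dist}(D\Psi^zDJ\zeta,E_z)\le C\Delta e^{-\chi(\tau-|z|)}|d\tau(\zeta)|, \tag{8}$$
$$\operatorname{dist}(DJ^\pm\zeta,E_{\pm\tau})\le C\Delta e^{-2\chi\tau}|d\tau(\zeta)|. \tag{9}$$

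By (B), $|Dj_t\xi|\ge|\xi|/C$. Using (5) with $\varepsilon_*$ small, we get
$$|D\Psi^zDj_t\xi|\ge e^{-L|z|}|\xi|/C,\qquad|Dj_t^\pm\xi|\ge e^{-L\tau}|\xi|/C. \tag{10}$$
By (5) and (8)–(10), the images of $D\Psi^zDj_t$ and $Dj_t^\pm$ are within $C\Delta$ of $E_z$ and $E_{\pm\tau}$, respectively. They therefore have slope at most $2\theta$. With (B), this also gives $|Dj_t\xi|\le C|\xi|$.

**Step 3: the middle manifold.** The vector $\partial_tJ$ is tangent to the $e$-image of a fibre. By Lemma 5, this image is uniformly transverse to $E_0$. So (8) gives
$$|\partial_th|+|\partial_tJ|\le C\Delta e^{-\chi\tau}\partial_t\tau\le C\partial_t\Delta. \tag{11}$$

Apply $\pi_c$ to the estimate of Lemma 5. Since $\pi_c\nu=0$ and $|\nabla\pi|\le L$,
$$|\pi_cDj_t\xi-P\pi_cDj_{t_0}\xi|\le C|h||\xi|,$$
where $P$ is transport along the geodesic. Transport along the track $J(\cdot,m)$ differs from this $P$ by at most
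$$C\sup_{\mathcal K}|R|\ \rho\int_{t_0}^t|\partial_th|\le C\int_{t_0}^t|\partial_th|.$$
This is the holonomy estimate on the surface $(t,\sigma)\mapsto\exp(\sigma h(t,m))$.

Call the starting times of the steps *nodes*. Summing over steps gives, for every node $t'\le t$,
$$|\pi_cDj_t\xi-P\pi_cDj_{t'}\xi|\le C\big(\Delta(t,m)-\Delta(t',m)\big)|\xi|, \tag{12}$$
where $P$ is now transport along the track. Taking $t'=0$ completes the proof of (I2). By (11), all tracks have length at most $C\Delta_\infty\le1$.

**Step 4: the ends.** We treat the $+$ end; the other is symmetric. The $e^+$-images of the fibres are uniformly transverse to $\operatorname{im}Dj_t^+$. Hence $m\mapsto m^+(t,m)$ is a local diffeomorphism, and the level sets of $m^+$ are locally $C^1$ curves $(t,m(t))$.

Along such a curve put $\zeta=(1,\dot m)$. Then $DJ^+\zeta=\partial_tJ^++Dj_t^+\dot m$ is tangent to a fibre. By transversality, (5) and (11),
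$$|Dj_t^+\dot m|\le C|\partial_tJ^+|\le Ce^{-L\tau}.$$
So $|\dot m|\le C$ by (10). Since $M$ is complete, the level curve through any $(t,m)$ extends back to time $t_0$. It arrives at the point $m^+(t,m)$, because $m^+(t_0,\cdot)$ is the identity.

For small $\varepsilon_*$ we have $|d\beta(\dot m)|\le\frac12$. Hence $0\le d\tau(\zeta)\le2$ and $|\beta(m^+)-\beta(m)|\le\frac12$. By (9) and (5), along the curve,
$$|\dot h^+|\le C\Delta e^{-\chi\tau}d\tau(\zeta)=\frac C{C_*}\,d\Delta(\zeta).$$
Integration gives $|h^+|\le C(t-t_0)$ and
$$|h^+(t,m)|\le\frac C{C_*}\big(\Delta(t,m)-\Delta(t_0,m^+)\big).$$

By Lemma 5, $W^+$ is within $C|h^+|$ of the transport of $V_{t_0}^+(m^+)$. Also, $W^+$ is the sum of $\operatorname{im}Dj_t^+$ and the tangent space to the fibre, and the latter is within $C|h^+|$ of $N^s$. Thus $W^+$ is within $C|h^+|$ of $V_t^+(m)$. For $C_*$ large enough, it follows that
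$$\max\{q(W^+),q(V_t^+(m))\}\le\Delta(t_0,m^+)+C|h^+|\le\Delta(t,m).$$
This proves (I3) and improves the last bound of (B).

**Step 5: the orbit segments stay near $j(M)$.** Fix $t$. For $0\le z\le\tau(t,m)$, define $X(z,m)\in T_mM$ by
$$w(x_z)+D\Psi^zDj_tX\in N^{su}.$$
By Step 2, $X$ is well defined and continuous on a neighbourhood of this domain, and $|X|\le Ce^{Lz}$ on the domain. So $|d\tau(X)|\le\frac12$ for small $\varepsilon_*$. The displayed vector lies in $N^{su}$, so its length is at most $C$ times its distance from $E_z$. By (7) and (8), this is at most $C\Delta_\infty e^{-\chi(\tau-z)}$.

Starting from any $(z,m)$ in the domain, solve $dm/dz=X$ for decreasing $z$, using Peano's theorem. As $z$ decreases, $\tau-z$ increases at rate at least $\frac12$. So the solution stays in the domain, and by completeness it reaches $z=0$.

The displayed vector is the velocity of the curve $\Psi^zj_t(m(z))$. This curve therefore has length at most $C\Delta_\infty$, and it joins $x_z$ to $j_t(M)$. By Step 3,
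$$\operatorname{dist}(x_z,j(M))\le C\Delta_\infty\le\rho_0/2.$$
Negative $z$ is symmetric. This proves (I1).

**Step 6: continuation.** Under (B), the linearization of (6) in the unknowns is invertible. Indeed, a kernel vector gives a tangent vector to the $e$-image of a fibre that lies in $E_0$, and so vanishes. The remaining components then vanish because $e^\pm$ are immersions.

If $t_1-t_0\le\rho/C'$ with $C'$ large, then $|h|,|h^\pm|\le\rho/2$. All bounds in (B) have now been strictly improved. Only the compact set $\{\beta\le l+1\}$ moves. So, within this range, the implicit function theorem shows that the set of $t_1$ up to which a solution satisfying (B) exists is open.

It is also closed. The $t$-derivatives of the unknowns are bounded, because $\partial_tJ$ and $\partial_tJ^\pm$ are bounded, and $De$, $De^\pm$ are bounded below on the compact sets concerned. The unknowns thus converge uniformly at a limiting time. The limit is nondegenerate by the argument above, and the implicit function theorem extends the solution in a $C^1$ way.

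The step length $\rho/C'$ is the same throughout $[l,l+1]$. Finitely many steps therefore reach $l+1$, and $j_t$ is defined for all $t\ge0$.

**Step 7: the limit.** As $t\to\infty$, we have $\tau\to\infty$ and $\Delta\to\Delta_\infty$ locally uniformly on $M$. By (11), $j_t$ converges locally uniformly to a map $j_\infty$. By (12), read in a chart around the limit point, $\pi_cDj_t$ also converges locally uniformly. By (I1), the whole orbit of each $j_\infty(m)$ lies in $U$.

Let $t_i\to\infty$ and $m_i\to m$. Every accumulation plane of $E_0(t_i,m_i)$ has all its images of slope at most $\theta$. By (C2), there is only one such plane, say $E(m)$. By (8), $\operatorname{im}Dj_{t_i}(m_i)\to E(m)$, and by (7), $w\in E(m)$.

The map $Dj_t$ is determined by its image and by $\pi_cDj_t$. So $Dj_t$ converges locally uniformly. By (I2), $j_\infty$ is a complete $C^1$ immersion, and it is $w$-invariant.

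It remains to compress the time interval. From now on $C$ may depend on $C_*$. By (11),
$$|\partial_tJ|\le C\delta\,b(t-\beta(m)),\qquad b(a)=(1+a^2)^{-1/2-\chi/(4L)}.$$
Choose a $C^1$ function $\psi$ with $0\le\psi'\le2$ that vanishes on $(-\infty,0]$, fixes every node, and has zero derivative at every node. Then $j_{\psi(t)}(m)$ is $C^1$ in $(t,m)$, and $|\psi(t)-t|\le1$ for $t\ge0$.

Fix $p>2L/\chi$, put $a(\sigma)=(1-\sigma)^{-p}-2$, and define
$$H(m,\sigma)=j_{\psi(\beta(m)+a(\sigma))}(m)\quad(\sigma<1),\qquad H_1=j_\infty.$$
Then $H_0=j$ by (I1). The function $b(a(\sigma))a'(\sigma)$ is bounded and tends to $0$ as $\sigma\to1$. The derivative $DH_\sigma$ differs from the corresponding $Dj_t$ by $O(\delta\,b(a(\sigma)))$. Hence $H$ is $C^1$ on $M\times[0,1]$, and (I2) and (12) give the stated bounds.

**Step 8: orbits are kept.** Let $j(m(z))$, $z\in\mathbb R$, be a $w$-orbit, and assume inductively that $j_{t_0}=j$ along it. For small $\varepsilon_*$, the functions $z\mapsto z\pm\tau(t_0,m(z))$ have derivative at least $\frac12$. So there are unique $z^\pm(t)$, continuous in $t$, with
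$$z^\pm\pm\tau(t_0,m(z^\pm))=\pm\tau(t,m(0)).$$
Then $h=0$, $h^\pm=0$, $m^\pm=m(z^\pm)$ is a continuous solution of (6) at $m(0)$, with the correct initial value. By nondegeneracy it is the branch we followed. Thus $j_t(m(0))=j(m(0))$, and the same argument applies at every point of the curve. ∎

## 4. Proof of Theorem 1

**(a)** Take the cone system of Lemma 4. Apply Proposition 6 with $w=\tilde v$, $j=\iota$ and $\delta=\|\tilde v-v\|_0$. The bounds on the slope and on the $c$-component give
$$|DH_\sigma\xi-PD\iota\,\xi|\le(C_K\theta+C\delta)|D\iota\,\xi|,$$
where $C_K$ depends only on $K$. Choose $\theta$ small, and then $\|\tilde v-v\|_1$ small. Normal hyperbolicity of $\tilde\iota=H_1$ is assertion 3 of Lemma 4.

**(b)** On $Q\times\mathbb R$, the field $(v,0)$ is tame, and $\iota\times\mathrm{id}$ is complete and normally hyperbolic. Fix the data of Lemma 4 for this system.

Run the homotopy from $\iota$ to $\tilde\iota$ backwards, and then the homotopy from $\iota$ to $j$ forwards, slowing to rest at the junctions. This gives a $C^1$ map $G:M\times\mathbb R\to Q$ with
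$$G(\cdot,z)=\tilde\iota\ \ (z\le0),\qquad G(\cdot,z)=j\ \ (z\ge2),\qquad|\partial_zG|\le2\varepsilon_0.$$
The map $\hat G(m,z)=(G(m,z),z)$ is a complete immersion. Its tangent planes are $O(\varepsilon_0)$-close to transports of $E^c_m\oplus\mathbb R$ along paths of length at most $\varepsilon_0$. So for small $\varepsilon_0$, Proposition 6 applies to $\hat G$ and $w=(\tilde v,0)$, with $\delta=O(\varepsilon_0)$.

We obtain a complete invariant immersion $I$ at pointwise distance less than $1$ from $\hat G$. It equals $\hat G$ on $M\times(-\infty,0]$, so
$$I^{-1}(Q\times\{-1\})=M\times\{-1\}.$$
It also equals $\hat G$ at $(m(t),3)$ whenever $j(m(t))$ is a full orbit.

By Lemma 4, $I$ is normally hyperbolic. The vector $\partial_z$ has constant length under the linearized flow, so its stable and unstable components vanish. Thus $\partial_z$ is tangent to $I$, and translation in $z$ lifts through $I$ to a $C^1$ flow on $M\times\mathbb R$.

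The time $-4$ map of this flow sends $I^{-1}(Q\times\{3\})$ onto $M\times\{-1\}$, and it preserves the $Q$-component of $I$. This proves the assertion about orbits. If $j$ is invariant, then $I=\hat G$ for $z\ge2$, and $I^{-1}(Q\times\{3\})=M\times\{3\}$. The time $-4$ map is then the required diffeomorphism.

**(c)** Use the splitting and the time $T$ from Lemma 4, with $\varepsilon_1$ small. For small $\varepsilon_0$, the immersion $\tilde\iota$ has slope at most $\kappa$. Since $R$ is bounded, Lemma 5 applies to $e=\exp$ on a tube $\{|h|<\rho\}\subset\tilde\iota^*N^{su}$ of uniform radius. There $e$ is a local diffeomorphism with uniformly bounded inverse derivative.

By completeness, every sufficiently short path starting at $\tilde\iota(m)$ lifts to the tube from $(m,0)$, and continuous families of such paths have continuous lifts. Join the given paths to the tracks from $\tilde\iota$ to $\iota$. We find that $x(t)$ has a continuous lift $(m'(t),h(t))$ with
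$$a:=\sup_t\max\{|\pi_sh(t)|,|\pi_uh(t)|\}\le C\varepsilon_0.$$

Fix $t_0$. For $0\le t\le T$, consider the paths
$$\sigma\mapsto\tilde\Phi^te(m'(t_0),\sigma h(t_0)),\qquad0\le\sigma\le1.$$
They have length $O(a)$. Lift them from the zero section, starting at the points of the lifted orbit of $m'(t_0)$. By uniqueness of lifts, the lifted paths end at $(m'(t_0+t),h(t_0+t))$.

At $t=0$, the velocity of the path has $s$- and $u$-components of size at most $a+Ca^2$, and $c$-component of size at most $Ca^2$. By (4) and the smallness of the off-diagonal blocks, its velocity $Y$ at $t=T$ satisfies
$$|\pi_sY|+|\pi_cY|\le a/4+Ca^2.$$
By Lemma 5 and the slope bound, the lifted velocity $(\xi,\nu)$ has $|\pi_s\nu|\le a/4+Ca^2$. Along the lifted path, the covariant derivative of $\pi_sh$ is $\pi_s\nu+O(a^2)$. Integrating in $\sigma$ gives
$$|\pi_sh(t_0+T)|\le a/4+Ca^2\le a/2.$$
In backward time we obtain $|\pi_uh(t_0-T)|\le a/2$. Since $t_0$ is arbitrary, $a=0$. ∎

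## 5. Proof of Theorem 2

Let $v\in\mathcal V^{k,\alpha}$, and let $\iota$ be complete and $r$-normally hyperbolic. Put $f=\Phi^T$, let $\varphi$ be its lift to $M$, and put $\mu(m)=\max\{1,\|Df|E^c_m\|\}$.

Let $Y_0$ and $Y_0'$ be the orthogonal projections onto $E^s\oplus E^c$ and $E^c\oplus E^u$. By uniform transversality, $\Pi$ is a smooth function of $(Y_0,Y_0')$. It therefore suffices to study $Y_i=\mathcal D^iY_0$ and $Y_i'=\mathcal D^iY_0'$, which we measure in Hilbert–Schmidt norms. Each argument is given for $Y_i$; time reversal gives it for $Y_i'$.

All the smooth functions of tensors below are equivariant under changes of orthonormal frames, and their arguments stay in compact subsets of their domains. They can thus be differentiated and compared in parallel frames, with uniform constants.

Invariance reads
$$Y_0(m)=\Gamma(Df_{\iota(m)},Y_0(\varphi m)), \tag{13}$$
where $\Gamma(A,Y)$ is the orthogonal projection onto $A^{-1}(\operatorname{im}Y)$. Extend $\Gamma$ to nearby matrices $Y$ by nearest-point retraction to the Grassmannian.

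The tangent space to the Grassmannian at $E$ is $\operatorname{Hom}(E,TQ/E)$. On it, $\partial_Y\Gamma$ acts by composing with the restriction of $A$ and with the inverse of the quotient map. So (2) gives
$$\|\partial_Y\Gamma\|\le C\frac{\|Df|E^s\oplus E^c\|}{\mathfrak m(Df|E^u)}\le Ce^{-\lambda T}\mu^{1-r}.$$
Fix $T$ so that $\mu^{r-1}\|\partial_Y\Gamma\|\le\frac14$.

**Existence and boundedness of the derivatives.** Iterate (13), starting with the orthogonal projection onto the bundle $N^{cs}$ of Lemma 3. This initial section has bounded derivative. By (2), the iterates converge uniformly to $Y_0$.

Their derivatives satisfy an affine recursion whose coefficients converge uniformly. The limiting linear part has norm at most $\sup\mu\|\partial_Y\Gamma\|\le\frac14$. So the derivatives converge uniformly too, and $Y_1$ exists and is continuous and bounded.

Suppose $Y_j,Y_j'$ are continuous and bounded for $j\le i$, where $1\le i\le k-1$. Differentiating (13) $i$ times gives
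$$Y_i(m)=\Lambda_i(m)Y_i(\varphi m)+B_i(m), \tag{14}$$
where
$$\Lambda_iY=\partial_Y\Gamma\cdot Y(Df\,\Pi\,\cdot,\dots,Df\,\Pi\,\cdot),\qquad\|\Lambda_i\|\le\tfrac14\mu^{i+1-r}.$$
The coefficients $\Lambda_i$ and $B_i$ are universal smooth functions of $\nabla^jDf$ for $j\le i$, and of $Y_j,Y_j'$ at $m$ and $\varphi m$ for $j<i$.

If $i\le k-2$, these coefficients have bounded continuous derivatives by Lemma 1, and $\mu\|\Lambda_i\|\le\frac14$. The same iteration argument, applied to (14) and started at $0$, shows that $Y_{i+1}$ exists and is continuous and bounded.

We thus obtain all $Y_i$ with $i\le k-1$. Since $\sup|Y_i|\le\frac43\sup|B_i|$, the bounds depend only on $\|v\|_k$, $K$, $\lambda$, $k$ and $\dim Q$.

**Part (b), and part (a) for $\alpha=0$.** Fix constants $K,\lambda$ that are valid for $\iota$ and its perturbations. Let $a_i(\eta)$ be the supremum of $|P_\gamma Y_i(m)-\tilde Y_i(m')|$, and of the primed analogue, over

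* all $\tilde v\in\mathcal V^{k,0}$ with $\|\tilde v-v\|_k\le\eta$;
* all their complete $k$-normally hyperbolic immersions $\tilde\iota$ with these constants and the same ranks;
* all paths $\gamma$ in $Q$ from $\iota(m)$ to $\tilde\iota(m')$ with $\ell(\gamma)\le\eta$.

These suprema are finite and nondecreasing in $\eta$. By Lemma 2, $a_0(\eta)\to0$ as $\eta\to0$.

Suppose $a_j(\eta)\to0$ for all $j<i$. Compare the two equations (14) along the paths $\gamma$ and $\gamma_T$ of Lemma 1. Their coefficients differ by $o(1)$, so
$$a_i(\eta)\le\tfrac14a_i(C\eta)+o(1).$$
Hence $a_i(\eta)\to0$. The tracks in Theorem 1(a) have length $O(\|\tilde v-v\|_0)$, so (b) follows. Taking $\tilde v=v$ and $\tilde\iota=\iota$ gives uniform continuity of $Y_{k-1}$, which is (a) for $\alpha=0$.

**Part (a) for $\alpha>0$.** By Lemma 1, the coefficients of (14) with $i=k-1$ are $\alpha$-Hölder. For a path $\gamma$ in $M$ from $m$ to $m'$, put
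$$\Omega(\gamma)=|P_{\iota\gamma}Y_{k-1}(m)-Y_{k-1}(m')|.$$
The function $\mu$ is Lipschitz. So there is $\ell_0>0$ such that $\ell(\varphi\gamma)\le2\mu(m)\ell(\gamma)$ whenever $\ell(\gamma)\le\ell_0$.

For $\eta>0$, let $S_\eta=\sup_\gamma\Omega(\gamma)/\max\{\ell(\gamma),\eta\}^\alpha$, which is finite. If $\ell(\gamma)\le\ell_0$, then (14) gives
$$\Omega(\gamma)\le\tfrac14\mu(m)^{-\alpha}\Omega(\varphi\gamma)+C\ell(\gamma)^\alpha\le\big(\tfrac12S_\eta+C\big)\max\{\ell(\gamma),\eta\}^\alpha.$$
Longer paths are controlled by $\sup|Y_{k-1}|$. Thus $S_\eta$ is bounded independently of $\eta$, which proves (a).

**Part (c).** Choose a compactly supported function $u$ on $\mathbb R$ that is smooth away from $0$, satisfies $|u'|\le\frac14$, and equals $c_0x_+^{k+\alpha}$ near $0$, with $c_0>0$. Let $\zeta$ be a smooth compactly supported cutoff equal to $1$ on $[-1,1]$. On $\mathbb R^2$ put
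$$v_a=\zeta(y)\big(-y+u(x+y)-u(x)+a\big)\,\partial_y.$$
These fields lie in $\mathcal V^{k,\alpha}$, and $v_a-v_0=a\zeta(y)\partial_y$ tends to $0$ in every $C^l$ norm. The line $y=0$ consists of equilibria of $v_0$ and is $r$-normally hyperbolic for every $r$.

For small $a>0$, the equation
$$h_a(x)=a+u(x+h_a(x))-u(x)$$
defines a graph of equilibria of $v_a$, with $\frac45a\le h_a\le\frac43a$. Implicit differentiation gives $h_a\to0$ in $C^1$. By Theorem 1(b), this graph is the persistent manifold.

Since $h_a(0)>0$, the solution $\Theta(x,z)$ of $\Theta=a+u(x+\Theta)-z$ is smooth near $(0,0)$, and $|\partial_z\Theta|\ge\frac45$. Also $h_a(x)=\Theta(x,u(x))$. So the remainder of $h_a$ after its Taylor polynomial of degree $k$ at $0$ is
$$A_ax^{k+1}+B_ax_+^{k+\alpha}+o(|x|^{k+\alpha}),\qquad|B_a|\ge\tfrac45c_0.$$
By Taylor's theorem, this remainder is at most $[h_a^{(k)}]_\alpha|x|^{k+\alpha}/k!$ in absolute value, where $[\cdot]_\alpha$ is the Hölder seminorm. Letting $x\to0$ from both sides gives
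$$[h_a^{(k)}]_\alpha\ge\tfrac25\,k!\,c_0\qquad\text{for all small }a>0.$$
Reparametrization does not help. If parametrizations of these curves converged in $C^{k,\alpha}$ to $x\mapsto(x,0)$, inverting their first components would give $h_a\to0$ in $C^{k,\alpha}$. ∎

## 6. Two examples

**Unbounded curvature and collapse.** The following is a variant of the shrinking cylinder that Eldering [E2] uses to motivate bounded geometry. Let $Q=\mathbb R\times S^2$ with metric $dz^2+e^{-2z}g_{S^2}$, and let $v=\partial_z$. Then $\nabla v=v\otimes dz-\mathrm{Id}$, so all covariant derivatives of $v$ are bounded. Each line $\mathbb R\times\{p\}$ is $r$-normally hyperbolic for every $r$. Theorems 1(a,b) and 2(a,b) therefore apply.

The sectional curvature $e^{2z}-1$ of the planes tangent to the spheres is unbounded. The normal exponential map of the line is not an immersion on any uniform tube. Volumes of unit balls tend to $0$ as $z\to\infty$, so no uniformly equivalent metric has bounded geometry. Since $Q$ is simply connected, passing to a cover does not help either. The product with $(\mathbb R,\tanh y\,\partial_y)$ gives an example with both stable and unstable directions.

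**Uniqueness must involve homotopies.** Let $\Lambda\subset\mathbb R^2$ be a lattice invariant under $\operatorname{diag}(e^{z_0},e^{-z_0})$ for some $z_0>0$. On $\mathbb R\times(\mathbb R^2/\Lambda)$ take $v=\partial_z$ and the metric
$$dz^2+(1+z^2)^{-1/2}\big(e^{2z}dx^2+e^{-2z}dy^2\big).$$
The curvature and all covariant derivatives of $v$ are bounded. Every line $\mathbb R\times\{p\}$ is properly embedded and normally hyperbolic.

The torus at height $z$ has diameter $O((1+z^2)^{-1/4})$. So for every $\eta>0$, the $\eta$-neighbourhood of $\mathbb R\times\{p\}$ contains all the invariant lines $\mathbb R\times\{p'\}$ with $p'$ close enough to $p$. Without a lower bound on the injectivity radius, uniqueness within a metric neighbourhood is therefore false. This is why Theorem 1(b,c) is stated with continuous families of short paths.
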